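\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Rh}{\widehat R}

\title{Relativistic Spin Networks as Integrals over Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrett's integral formula for relativistic spin networks at $A=\pm1$ is extended to every complex $A$ with $|A|\ne0,1$, for graphs which become planar on deleting a vertex. These include the graph of a 4-simplex. The edge weights remain classical, and the measure has an explicit analytic density. No such extension exists for an intrinsically linked graph. The classical measure is a distributional limit of deformed measures exactly for the planar graphs.
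\end{abstract}

\section{Introduction}

Let $\Gamma\subset\R^3$ be a graph with edge set $E$ and a spin $n_e\in\{0,1,2,\dots\}$ on each edge. Its relativistic evaluation $R(n;q)$ \cite{BC,Yet,Yok} is a rational function of $q=A^2$, unchanged by $q\mapsto q^{-1}$. Put
$$|n|=\sum_e n_e,\qquad \Rt=(-1)^{|n|}R,\qquad \chi_n(\phi)=\frac{\sin(n+1)\phi}{\sin\phi}.$$
We say that $\Gamma$ has an \emph{integral formula} at $q$ if there is a finite complex measure $\mu_q$ on $[0,\pi]^E$ such that, for all spins,
\begin{equation}\label{formula}
\Rt(n;q)=\int\prod_{e\in E}\chi_{n_e}(\phi_e)\,d\mu_q(\phi).
\end{equation}
There is at most one such measure. Barrett \cite[Theorem 3.1]{Barr} proved that every graph has an integral formula at $q=1$. To obtain his measure $\mu_1$, place independent Haar-distributed points of $\SU(2)=S^3$ at the vertices, and let $\phi_e$ be the angle between the two ends of $e$.

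His formula was carried over to other classical groups in \cite{FK}. At $q=e^{i\pi/r}$, with spins at most $r-2$, the Fourier transform of \cite{Barr2,BGM} gives \eqref{formula} with a finitely supported measure. For real $q$, Lorentzian networks have been written as noncommutative integrals \cite{NR,Han}. For $|q|<1$, the measure of a triangle is given by a product formula in \cite{GRRY}. We know of no earlier result on which graphs satisfy \eqref{formula} off the unit circle.

This paper proves three results on that question. Graphs are simple unless stated otherwise; a loop contributes a quantum dimension, which grows too fast for \eqref{formula} when $|q|\ne1$.

Sections \ref{sec:integral} and \ref{sec:evaluation} establish an explicit integral formula, for all complex $q$ with $|q|\neq0,1$, for every apex graph in its natural embedding (Theorem \ref{thm:main}). An apex graph is one which becomes planar on deleting a vertex. The result is preserved by gluing graphs along triangles.

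Section \ref{sec:expansion} extends Barrett's theorem to all Taylor coefficients at $q=1$, for arbitrary embedded graphs. This is used in Section \ref{sec:linked} to show that two cycles with non-zero linking number rule out an integral formula for every $q$ off the unit circle, apart from a set of capacity zero (Theorem \ref{thm:linked}). It follows that the formula extends for the cone over a graph $G$ if and only if $G$ is planar.

Section \ref{sec:limit} determines all graphs for which $\mu_1$ is a distributional limit of measures $\mu_q$ with $q$ real: they are the planar graphs (Theorem \ref{thm:limit}). The last section discusses the 4-simplex, and the graphs for which the existence of $\mu_q$ remains open.

\section{The Graph Integral}\label{sec:integral}

Throughout, $p=q^2$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $\Delta_n=(-1)^n[n+1]$. The Chebyshev polynomial $S_n$ is defined by $S_n(2\cos\phi)=\chi_n(\phi)$. In this section and the next, $0<|q|<1$, a logarithm of $q$ is fixed, and
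$$(a_1,\dots,a_r)_k=\prod_{i=1}^r\prod_{j=0}^{k-1}(1-a_ip^j).$$

The continuous dual Hahn polynomials in base $p$, with parameters $a,b,c$, are defined by $H_{-1}=0$, $H_0=1$ and $xH_j=H_{j+1}+B_jH_j+C_jH_{j-1}$, where
\begin{equation}\label{recurrence}
\begin{split}
B_j&=(a+b+c)p^j+abc\,(p^{j-1}-p^{2j-1}-p^{2j}),\\
C_j&=(1-p^j)(1-abp^{j-1})(1-acp^{j-1})(1-bcp^{j-1}).
\end{split}
\end{equation}
With the weight
$$w(\phi)=\frac{(e^{2i\phi},e^{-2i\phi})_\infty}{(ae^{i\phi},ae^{-i\phi},be^{i\phi},be^{-i\phi},ce^{i\phi},ce^{-i\phi})_\infty}$$
they satisfy
\begin{equation}\label{orthogonality}
\frac1{2\pi}\int_0^\pi (H_jH_{j'})(2\cos\phi)\,w(\phi)\,d\phi=\frac{\delta_{jj'}}{(p^{j+1},abp^j,acp^j,bcp^j)_\infty}.
\end{equation}
This is in \cite[\S14.3]{KLS} for real parameters. It holds for all $p,a,b,c$ in the open unit disc because both sides are holomorphic there.

An \emph{apex embedding} consists of a graph $G$ in a horizontal plane, a vertex $o$ above the plane, and straight edges from $o$ to some vertices of $G$. An edge of spin $0$ can be deleted without changing $R$, and in \eqref{formula} this amounts to integrating out its angle. We may therefore enlarge the graph so that $G$ is connected, $G$ has an edge, and $o$ is joined to every vertex of $G$. By F\'ary's theorem we may also take the edges of $G$ to be straight. The edge $ov$ has spin $m_v$ and angle $\theta_v$, and we put $z_v=e^{i\theta_v}$. An edge $e$ of $G$ has spin $n_e$ and angle $\phi_e$.

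The edges of $G$ divide a neighbourhood of each vertex into \emph{corners}. For a corner $\gamma$ at $v$, let $2\pi\alpha_\gamma>0$ be its angle and put $z_\gamma=z_v$. Assign an integer \emph{level} $k_\gamma\ge0$ to each corner. Given an edge $e=uv$, turn the plane so that $u$ is to the left of $v$. Write $k,k'$ for the levels at $u$ just below and just above $e$, and $l,l'$ for those at $v$. The assignment is \emph{admissible} if
$$k-l=k'-l'\qquad\text{at every edge.}$$
In that case name the ends so that $d=k-l\ge0$, put $z=z_u$, $y=z_v$, and define
\begin{equation}\label{parameters}
\kappa_e=\frac1{2\pi}\,w(\phi_e)\,(H_lH_{l'})(2\cos\phi_e),\qquad
(a,b,c)=\Bigl(qyz,\ \frac{qy}z,\ \frac{q^{2d+1}z}y\Bigr).
\end{equation}
When $d=0$ the two namings give the same result. Summing over admissible levels, set
\begin{equation}\label{W}
W(\theta,\phi)=\sum_{\text{levels}}\ \prod_\gamma p^{\alpha_\gamma k_\gamma}\,(p^{k_\gamma+1},z_\gamma^2p^{k_\gamma+1})_\infty\ \prod_e\kappa_e .
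\end{equation}
The graph integral is
\begin{equation}\label{I}
I(m,n)=\int W(\theta,\phi)\prod_v(1-p)(1-z_v^2)\chi_{m_v}(\theta_v)\frac{d\theta_v}{2\pi}\ \prod_e\chi_{n_e}(\phi_e)\,d\phi_e .
\end{equation}
Here $v$ and $e$ run over $G$, with $\theta_v\in[-\pi,\pi]$ and $\phi_e\in[0,\pi]$. The function $W$ does not depend on the spins. Summing over the signs of the $\theta_v$ puts \eqref{I} in the form \eqref{formula}.

\begin{lem}\label{lem:convergence}
The series \eqref{W} converges absolutely and uniformly when the imaginary parts of all the angles are sufficiently small. The integral $I(m,n)$ decays exponentially in $|m|+|n|$.
\end{lem}

\begin{proof}
Let the imaginary parts be at most $\eta$, where $|q|e^{2\eta}<1$. The parameters \eqref{parameters} then lie in a compact subset of the unit disc which does not depend on $d$. Hence $w(\phi)/\sin^2\phi$ is holomorphic and uniformly bounded, and $|B_j|+|C_j-1|=O(|p|^j)$ uniformly. The recurrence gives
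$$H_j=S_j-\sum_{i<j}S_{j-1-i}\bigl(B_iH_i+(C_i-1)H_{i-1}\bigr),$$
and $|S_j(2\cos\phi)|\le(j+1)e^{j\eta}$. So the numbers $M_j=\max_{i\le j}|H_i|/((i+1)e^{i\eta})$ satisfy
$$M_j\le1+\text{const}\cdot\sum_{i<j}(i+1)|p|^iM_i,$$
and are bounded by Gronwall's inequality.

A corner has two sides, so each term of $W/\prod_e\sin^2\phi_e$ is at most a constant times
$$\prod_\gamma(k_\gamma+1)^2\bigl(|p|^{\alpha_\gamma}e^{2\eta}\bigr)^{k_\gamma}.$$
Every $\alpha_\gamma$ is positive, so this is summable for small $\eta$. Thus $W/\prod_e\sin^2\phi_e$ is periodic and holomorphic in a strip, and it is even in each $\phi_e$. Finally,
$$(1-z^2)\chi_m(\theta)=z^{-m}-z^{m+2},\qquad 2\chi_n(\phi)\sin^2\phi=\cos n\phi-\cos(n+2)\phi .$$
So $I$ is a combination of boundedly many of its Fourier coefficients, with frequencies at least as large as the spins.
\end{proof}

\section{Evaluation of Apex Graphs}\label{sec:evaluation}

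Let $V_n$ be the module of spin $n$, of dimension $n+1$, and let $\langle\ \rangle$ be the ordinary spin network evaluation of \cite{KL}. At each vertex choose a basis of $\Hom(V_0,\bigotimes V_{n_e})$, the tensor product being over the incident edges. Take the dual basis of $\Hom(\bigotimes V_{n_e},V_0)$. The relativistic evaluation is
\begin{equation}\label{definition}
R=\sum_\iota\langle\Gamma,\iota\rangle\,\langle\overline\Gamma,\iota^\vee\rangle ,
\end{equation}
where $\overline\Gamma$ is the mirror image, $\iota$ selects one basis vector at each vertex, and $\iota^\vee$ selects the dual vectors. With bases of trivalent trees this is the definition in \cite{Barr,Yet}.

We use two standard facts \cite{KL,RT}. First, a loop of spin $s$ around a strand of spin $m$ multiplies $\langle\ \rangle$ by $(-1)^s[(s+1)(m+1)]/[m+1]$. Second, for a zero-framed link, $\langle\ \rangle$ equals the Reshetikhin--Turaev invariant times $-1$ to the sum of the spins. In the Reshetikhin--Turaev invariant, a loop of spin $n$ around several strands acts on their tensor product as $S_n(\Omega)$, where
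$$\Omega=(q-q^{-1})^2\mathsf{FE}+q\mathsf K+q^{-1}\mathsf K^{-1}$$
is the Casimir element of $U_q\mathfrak{sl}(2)$.

The first step replaces the graph by a chain-mail link, as is done at roots of unity in \cite{Rob,Barr2}. Draw disjoint circles in the plane, one around each vertex of $G$, such that the circles at $u$ and $v$ nearly touch at the middle of each edge $uv$. At that place, put a small loop around the two strands. Give the circle at $v$ the spin $s_v$ and the loop at $e$ the spin $n_e$. Let $J(s,n)$ be the Reshetikhin--Turaev invariant of this link with zero framings.

\begin{lem}\label{lem:chainmail}
There is a finite expansion
$$J(s,n)=\sum_m\Rt(m,n)\prod_v[(s_v+1)(m_v+1)].$$
\end{lem}

\begin{proof}
In \eqref{definition}, place $\overline\Gamma$ above $\Gamma$. The sum over dual bases at $o$ joins the two graphs along the edges $ov$, which become vertical. The sum over dual bases at $v$, together with the vertical edge, then gives $\Pi_{m_v}/\Delta_{m_v}$. Here $\Pi_m$ projects the tensor product of the $V_{n_e}$ at $v$ onto its part of spin $m$.

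The two copies of each edge $e$ of $G$ now form the boundary of the vertical rectangle $e\times[0,1]$. Its framing is zero by the mirror symmetry. Thus $R(m,n)\prod_v\Delta_{m_v}$ is the evaluation of these rectangles, with $\Pi_{m_v}$ inserted on the vertical sides over $v$.

Multiply by $\prod_v(-1)^{s_v}[(s_v+1)(m_v+1)]/[m_v+1]$ and sum over $m$. This replaces the projector at $v$ by a horizontal circle of spin $s_v$ around the vertical sides. The result is the chain-mail link, whose evaluation is $(-1)^{|s|+|n|}J(s,n)$.
\end{proof}

The second step computes $J$ in a weight basis. On the span of symbols $f_{k,l}$ with $k,l\ge0$, define an operator $X=X(z,y)$ by
\begin{equation}\label{X}
\begin{split}
Xf_{k,l}={}&(1-p^{l+1})(1-y^2p^{l+1})\,f_{k+1,l+1}+(1-p^k)(1-z^2p^k)\,f_{k-1,l-1}\\
&+q\bigl(p^ly(z+z^{-1})+p^kz(y+y^{-1})-(1+p)p^{k+l}yz\bigr)f_{k,l},
\end{split}
\end{equation}
where a symbol with a negative index is zero. For an edge $e=uv$ with levels as in Section \ref{sec:integral}, let $X_e$ be the coefficient of $f_{k',l'}$ in $S_{n_e}(X(z_u,z_v))f_{k,l}$. Interchanging $u$ and $v$ interchanges $(k,k',z)$ with $(l',l,y)$, and \eqref{X} shows that this does not change $X_e$.

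\begin{lem}\label{lem:weights}
If $z_v=q^{-s_v-1}$ for every $v$, then $J(s,n)$ is the sum of
\begin{equation}\label{term}
\prod_vqz_v\ \prod_\gamma p^{\alpha_\gamma k_\gamma}\ \prod_eX_e
\end{equation}
over the admissible levels which are at most $s_v$ at each vertex $v$.
\end{lem}

\begin{proof}
Use the coproduct $\mathsf E\mapsto\mathsf E\otimes\mathsf K+1\otimes\mathsf E$, $\mathsf F\mapsto\mathsf F\otimes1+\mathsf K^{-1}\otimes\mathsf F$. The module $V_s$ has a basis $\xi_0,\dots,\xi_s$ with
$$\mathsf F\xi_k=\xi_{k+1},\qquad \mathsf E\xi_k=[k][s-k+1]\xi_{k-1},\qquad \mathsf K^{-1}\xi_k=qzp^k\xi_k,$$
where $z=q^{-s-1}$. Orient the circles anticlockwise. At an edge, the two strands then carry $V_s\otimes V_t^*=\Hom(V_t,V_s)$, where $s=s_u$ and $t=s_v$.

Put $y=q^{-t-1}$ and $f=f_{k,l}=q^{l-t/2}\,\xi_k\otimes\xi_l^*$. On this vector $\mathsf K$ acts by $\omega=yp^l/zp^k$, and
$$(\mathsf{FE})\cdot f=\bigl(\mathsf{FE}f-\mathsf Ff\mathsf E-\omega^{-1}\mathsf Ef\mathsf F+\omega^{-1}f\mathsf{EF}\bigr)\mathsf K^{-1}.$$
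Substitute $(q-q^{-1})^2[k][s-k+1]=-(1-p^k)(1-z^2p^k)/zp^k$, and the same identity for $t$. The two middle terms give the first line of \eqref{X}. The two outer terms, together with $q\omega+q^{-1}\omega^{-1}$, give the second line. So $\Omega$ acts as $X$, with $f_{s+1,l}$ set to zero, and the loop at $e$ is a box with matrix entries $X_e$. These entries are not affected by the truncation, because the coefficient in \eqref{X} for passing from $k=s+1$ to $k=s$ vanishes.

It remains to account for the arcs joining the boxes. First turn all boxes upright. With the above scaling of the dual basis, an anticlockwise half-turn of an arc in the state $\xi_k$ contributes $(qzp^k)^{1/2}$, and a clockwise half-turn contributes the inverse. An arc whose tangent turns through $2\pi\alpha$ therefore contributes $(qzp^k)^\alpha$. Rotating a box changes the turning of its outgoing and incoming arcs by opposite amounts. This leaves the product unchanged, since $k'+l=k+l'$. We may thus compute the product with each box in its original position. There the arc in the corner $\gamma$ turns through $2\pi\alpha_\gamma$, and the $\alpha_\gamma$ at a vertex sum to $1$.
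\end{proof}

The last step removes the upper bounds on the levels. This is a passage to Verma modules, a device used for knots in \cite{Roz,Park}. The diagonalisation of the resulting Casimir by continuous dual Hahn polynomials is known from the representation theory of $U_q\mathfrak{su}(1,1)$; see \cite{Gro}.

\begin{thm}\label{thm:main}
For an apex embedding and $0<|q|<1$,
$$\Rt(m,n;q)=I(m,n)$$
for all spins. Consequently every apex embedding has an integral formula at every complex $q$ with $|q|\ne0,1$. The measure has a real-analytic density $\rho$ with respect to the product, over all edges, of the measures $\frac2\pi\sin^2\phi\,d\phi$.
\end{thm}

\begin{proof}
Fix $n$, and let $Z(z)$ be the sum of \eqref{term} over all admissible levels. Each $X_e$ is a Laurent polynomial in the $z_v$ whose degree and coefficients are bounded independently of the levels. Hence the sum converges absolutely and $Z$ is a Laurent polynomial.

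Suppose that $z_v=q^{-s-1}$ at one vertex, for an integer $s\ge0$. If $v$ is the left end of an edge, $X$ cannot lower $k$ from $s+1$ to $s$. If it is the right end, $X$ cannot raise $l$ from $s$ to $s+1$. In either case, in a non-zero term, a corner at $v$ of level greater than $s$ is followed anticlockwise by another such corner. So the levels at $v$ are either all at most $s$ or all greater than $s$.

In the second case, subtract $s+1$ from each of them and replace $z_v$ by $z_v^{-1}$. This preserves the coefficients in \eqref{X}. It also preserves $qz_v\prod p^{\alpha_\gamma k_\gamma}$, because $z_vp^{s+1}=z_v^{-1}$. Therefore restricting the levels at $v$ to be at most $s$ has the effect of antisymmetrising under $z_v\mapsto z_v^{-1}$. Doing this at each vertex in turn, and using Lemmas \ref{lem:chainmail} and \ref{lem:weights}, gives
$$\sum_{\epsilon_v=\pm1}\Bigl(\prod_v\epsilon_v\Bigr)Z(z^\epsilon)=\sum_m\Rt(m,n)\prod_v\frac q{1-p}\bigl(z_v^{m_v+1}-z_v^{-m_v-1}\bigr)$$
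whenever each $z_v$ is a negative power of $q$. Both sides are Laurent polynomials, so they agree identically. The coefficient of $\prod_v z_v^{m_v+1}$ yields
\begin{equation}\label{halfway}
\Rt(m,n)=\int\sum_{\text{levels}}\prod_\gamma p^{\alpha_\gamma k_\gamma}\prod_eX_e\ \prod_v(1-p)(1-z_v^2)\chi_{m_v}(\theta_v)\frac{d\theta_v}{2\pi}.
\end{equation}

Now $|y|=|z|=1$ at each edge, and we name its ends so that $d=k-l\ge0$. Consider $X$ on the span of the $f_{j+d,j}$, and take the parameters \eqref{parameters}. Then $ab=py^2$, $ac=p^{d+1}z^2$ and $bc=p^{d+1}$. Comparison with \eqref{recurrence} shows that the diagonal entries of $X$ are the $B_j$, and the products of opposite off-diagonal entries are the $C_j$. Hence
$$H_j(X)f_{d,0}=(p,py^2)_j\,f_{j+d,j}.$$
Expanding $S_{n_e}H_l$ in the $H_j$ by means of \eqref{orthogonality} gives
$$X_e=(p^{l+1},y^2p^{l+1},p^{k'+1},z^2p^{k'+1})_\infty\int_0^\pi\chi_{n_e}(\phi_e)\,\kappa_e\,d\phi_e .$$
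The levels $k'$ and $l$ belong to the corners which follow $e$ anticlockwise at its two ends. So in the product over edges each corner receives its factor in \eqref{W} exactly once. Lemma \ref{lem:convergence} allows the sum and the integrals to be interchanged, and \eqref{halfway} becomes \eqref{I}.

By the same lemma $\Rt$ decays exponentially. Its character series therefore converges to a real-analytic function, which is the density $\rho$. The case $|q|>1$ follows from the symmetry $q\mapsto q^{-1}$.
\end{proof}

The range of $q$ cannot be enlarged. For a plane triangle $\tau$, the evaluation $\Rt$ is $1/[n+1]$ when all three spins equal $n$, and zero when they differ. This does not tend to zero if $|q|=1$, so there is then no analytic density. For $|q|<1$ the density of $\tau$ is \cite[eq.~(10)]{GRRY}
\begin{equation}\label{triangle}
\rho_\tau=(1-p)(p)_\infty^2\,\frac{\prod_{j=1}^3(pe^{2i\phi_j},pe^{-2i\phi_j})_\infty}{\prod_{\pm,\pm,\pm}(qe^{i(\pm\phi_1\pm\phi_2\pm\phi_3)})_\infty}.
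\end{equation}
This has no real zeros, which allows the theorem to be extended beyond apex graphs.

\begin{prop}\label{prop:glue}
Suppose that a 2-sphere meets $\Gamma$ exactly in a triangle $\tau$ of $\Gamma$, dividing it into graphs $\Gamma_1,\Gamma_2$ which both contain $\tau$. If these have analytic densities $\rho_1,\rho_2$, then $\Gamma$ has the analytic density $\rho_1\rho_2/\rho_\tau$.
\end{prop}

\begin{proof}
Fix the spins on the part $\Gamma_0$ of $\Gamma_1$ formed by the edges not in $\tau$. Expand each vertex of $\tau$ into an edge which separates $\Gamma_0$ from the rest, summing over its spin. A triple tensor product has at most one invariant. So $\Gamma_0$ enters the evaluation, linearly, only through a finitely supported function of the admissible triples of new spins.

If $\Gamma_0$ is replaced by a triangle parallel to $\tau$ with spins $(i,j,k)$, this function is non-zero at $(j+k,k+i,i+j)$ and is supported on triples below it. Every admissible triple has this form. By triangularity, $\Gamma_0$ is equivalent to a finite linear combination of such triangles. Parallel edges fuse by the Clebsch--Gordan rule, so $\Gamma_0$ acts as multiplication by a polynomial $T$ in the three cosines on $\tau$.

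Applied to $\Gamma_1$, this says that integrating $\rho_1$ against the weights of $\Gamma_0$ gives $T\rho_\tau$. Applied to $\Gamma$, it says that $\Rt$ is the integral of $T\rho_2$ against the weights of $\Gamma_2$. Eliminating $T$ proves the claim.
\end{proof}

\section{Expansion at the Classical Point}\label{sec:expansion}

In this section $\Gamma$ is any embedded graph, and loops are allowed. Orient its edges. Choose a diagram with the vertices and minima at the bottom, a braid $\beta$ in the middle, and the maxima at the top. Let $b_e$ be the number of maxima and minima on $e$, which is odd. With $q=e^\hbar$, put
$$\Rh(n;\hbar)=\Rt(n;q)\prod_e\Bigl(\frac{n_e+1}{[n_e+1]}\Bigr)^{b_e}=\sum_{k\ge0}\Rh_k(n)\,\hbar^k.$$

Regard $\SU(2)$ as the unit quaternions, and give each edge two variables $g_e,g_e'\in\SU(2)$. For a function $F$ of these, $\int F$ denotes the result of setting $g_e=h_{e(0)}$, $g'_e=h_{e(1)}$ and integrating over the vertex variables $h$ with Haar measure. Barrett's integrand is $F_n=\prod_e\Tr_{V_{n_e}}(g_eg_e'^{-1})$. Let $\mathsf L^a_e$ and $\mathsf R^a_e$, for $a=1,2,3$, be the derivatives along left and right multiplication of $g_e$ by the three imaginary units. Define
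$$\sigma=\sum_{\text{crossings}}\epsilon\sum_a(\mathsf L_e^a\mathsf L_f^a-\mathsf R_e^a\mathsf R_f^a),$$
where $e,f$ are the edges at a crossing and $\epsilon$ is its sign.

We use the Drinfeld--Kohno theorem \cite{Dri}, \cite[Ch.~XIX]{Kas} in the following form. Over $\mathbb C[[\hbar]]$, the braided tensor category generated by the $V_n$ is equivalent to that of the classical $\mathfrak{sl}(2)$-modules with braiding $\text{flip}\circ e^{\hbar t}$ and associator $\Phi(\hbar t_{12},\hbar t_{23})$. Here $t$ is the invariant symmetric 2-tensor, and $\Phi$ is the exponential of a Lie series without linear terms.

\begin{prop}\label{prop:taylor}
There are polynomials $D_k$ in the $\mathsf L_e^a$ and $\mathsf R_e^a$, independent of the spins, such that
$$\Rh_k(n)=\int D_kF_n,\qquad D_k=\frac{(c\sigma)^k}{k!}+\text{terms of order less than }2k,$$
where $c$ is a non-zero real constant.
\end{prop}

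The case $k=0$ is Barrett's theorem, and the proof follows his.

\begin{proof}
Let $P$ be the tensor product of the projectors onto invariants at the vertices and minima, and $Q$ the same for the maxima. A cup composed with its mirror image is $\Delta_n$ times such a projector. So \eqref{definition} reads
\begin{equation}\label{trace}
\Rh=\prod_e(n_e+1)^{b_e}\,\Tr(Q\beta P\beta^{-1}),
\end{equation}
with the trace taken on the invariants in the tensor product of all the strands.

Under the equivalence, $P$ and $Q$ become the classical projectors. The braid becomes a permutation times a product of associators and of one factor $e^{\pm\hbar t}$ for each crossing. In the enveloping algebra, $t$ has order $2$ and a commutator of two such elements has order at most $3$. So the coefficient of $\hbar^k$ has order at most $2k$. Its part of order $2k$ is found by omitting the associators and treating the $t$'s as commuting.

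Write the projector at each vertex $v$ as the Haar integral of the action of $h_v$. The cups and caps then close each edge into a trace $\Tr(x\,h_{e(0)}\,x'\,h_{e(1)}^{-1})$, their signs cancelling in mirror pairs. The elements $x$ and $x'$ of the enveloping algebra come from $\beta$ and $\beta^{-1}$ respectively, and act on $F_n$ by left and right derivatives. Moving a Lie algebra element round a cup or cap changes its sign, which converts the signs of the braid generators into the signs $\epsilon$. The factors from $\beta^{-1}$ have the opposite exponents to those from $\beta$. This gives $\sigma$.
\end{proof}

\section{Linked Graphs}\label{sec:linked}

For a zero-framed link $L$ of two components, both of spin $2j$, put
$$Y_j=\langle L\rangle\langle\overline L\rangle\in\Z[p,p^{-1}].$$
This is symmetric under $p\mapsto p^{-1}$. Let $d_j$ be its degree in $p$. The next proof combines a counting argument of the kind used for congruence-preserving integer sequences \cite{Ruz,PZ} with the fact that linking numbers govern the leading terms of the expansion at $q=1$ \cite{Roz2}.

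\begin{lem}\label{lem:degree}
If the linking number of $L$ is not zero, then $d_j/j$ is unbounded.
\end{lem}

\begin{proof}
Let $p$ be a primitive $r$-th root of unity, $r\ge2$. The Jones--Wenzl projector of spin $r-1$ exists and has trace zero. So the bracket vanishes when a component is cabled by a multiple of $S_{r-1}$. Also $S_{r-1}$ divides $S_{n+2r}-S_n$, as one checks at its roots. Hence $Y_{j+r}(p)=Y_j(p)$.

Suppose that $d_j\le K(j+1)$ for all $j$. Let $T$ be the shift $j\mapsto j+1$, take $D$ large, and define
$$U=\prod_{i=-D}^D(T-p^i)\,Y.$$
We prove by induction that $U_j=0$. Put $x=\max(j,2D+1)$. The highest and lowest exponents in $U_j$ differ by at most
$$D(D+1)+2K(j+2D+2)\le x^2/4+2K(2x+1).$$
On the other hand, $U_j$ vanishes at every primitive $r$-th root of unity with $2\le r\le x$. For $r\le2D+1$ this is because the operator is then a multiple of $T^r-1$. For $r\le j$ it is because $U_j(p)=U_{j-r}(p)=0$. The number of these roots is asymptotic to $3x^2/\pi^2$, and $3/\pi^2>1/4$. So $U_j=0$, provided $D$ was chosen large enough in terms of $K$.

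It follows that $Y_j=\sum_{|i|\le D}a_i(p)p^{ij}$ with rational functions $a_i$. Regard $L$ as a graph with one vertex on each component, so that $\Rt=Y_j/[2j+1]^2$. Putting $p=e^{2\hbar}$ gives
\begin{equation}\label{slow}
\Rh_k(2j,2j)=O(j^{k+M})
\end{equation}
for each $k$, where $M$ bounds the orders of the poles of the $a_i$ at $p=1$.

Now apply Proposition \ref{prop:taylor}. Self-crossings drop out of $\sigma$, since the left and right Casimirs agree. The signs of the other crossings sum to twice the linking number. On each component,
$$\int\Tr(xhx'h^{-1})\,dh=\frac{\Tr x\,\Tr x'}{n+1}.$$
For $x$ of order $d$, the trace on $V_n$ is $i^dn^{d+1}$ times the mean of the symbol of $x$ over the unit sphere, up to $O(n^d)$. Hence $j^{-2k-2}\Rh_k(2j,2j)$ tends to a non-zero multiple of the mean of
$$(\xi_1\cdot\xi_2-\eta_1\cdot\eta_2)^k$$
over four unit vectors in $\R^3$. This mean is positive for even $k$, which contradicts \eqref{slow} when $k$ is large.
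\end{proof}

\begin{thm}\label{thm:linked}
Suppose that $\Gamma$ contains two disjoint cycles with non-zero linking number. For all $q$ with $|q|\ne0,1$, outside a set of logarithmic capacity zero, $R(n;q)$ is not bounded by any exponential function of $|n|$. In particular $\Gamma$ has no integral formula at these $q$.
\end{thm}

\begin{proof}
Put spin $2j$ on the two cycles and $0$ elsewhere. Then $R$ is $Y_j$ divided by a fixed power of $[2j+1]$, so an exponential bound for $R$ gives one for $Y_j$. Regard $Y_j$ as a polynomial in $x=p+p^{-1}$. It has degree $d_j$ and its leading coefficient is a non-zero integer. For an integer $K$, let
$$\mathcal E_K=\{x:\ |Y_j(x)|\le K^{j+1}\text{ for all }j\}.$$
By the formula for the capacity of a lemniscate \cite[\S5.2]{Ran}, this compact set has capacity at most $K^{(j+1)/d_j}$. By Lemma \ref{lem:degree}, its capacity is at most $1$.

For large $K$ it contains the interval $[-2,2]$, which corresponds to $|q|=1$. Indeed, the $R$-matrix state sum has polynomially many terms, and each matrix entry is a monomial times a quantum binomial coefficient times $O(j)$ factors $1-p^i$; see \cite{GL}.

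The interval has capacity $1$, so its equilibrium measure is also that of $\mathcal E_K$. By Frostman's theorem \cite[\S3.3]{Ran}, the potential of this measure vanishes on $\mathcal E_K$ outside a set of capacity zero. But the potential is $\bigl|\log|p|\bigr|$, which vanishes only on $[-2,2]$. So $\mathcal E_K\setminus[-2,2]$ has capacity zero. The same holds for the union over $K$ and for its preimage in the $q$-plane.
\end{proof}

Every embedding of a graph with a minor in the Petersen family contains two cycles with odd linking number \cite{CG,Sac}, and these are exactly the intrinsically linked graphs \cite{RST}. The cone over a non-planar graph has $K_6$ or $K_{3,3,1}$ as a minor, and both belong to this family. Theorems \ref{thm:main} and \ref{thm:linked} therefore give the following.

\begin{cor}
The cone over a graph $G$ has an embedding with an integral formula for all $|q|\neq0,1$ if and only if $G$ is planar. In particular, a complete graph has such an embedding if and only if it has at most five vertices.
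\end{cor}

\section{The Classical Limit}\label{sec:limit}

Since $R$ is continuous at $q=1$, the measures $\mu_q$, when they exist, converge to $\mu_1$ on polynomials in the $\cos\phi_e$. We say that they converge \emph{as distributions} if $\int f\,d\mu_q\to\int f\,d\mu_1$ for every smooth class function $f$ on $\SU(2)^E$. These functions are the character series with rapidly decreasing coefficients. The question is thus whether $R$ has a polynomial bound which is uniform in $q$.

\begin{lem}\label{lem:planar}
If $\Gamma$ lies in a plane, then $|R(n;q)|\le\prod_e(n_e+1)$ for all $q>0$.
\end{lem}

\begin{proof}
Draw $\Gamma$ with straight edges and with its vertices at distinct heights. Let $M_v^-$ and $M_v^+$ be the tensor products of the modules on the edges below and above $v$. For $q>0$ the modules are unitary. A basis of $\Hom(M^-_v,M^+_v)$ consists of the maps
$$\iota=[j+1]^{-1/2}\,T_+T_-^*,$$
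where $j$ varies and $T_\pm\colon V_j\to M_v^\pm$ run through the isometries in orthogonal decompositions into irreducibles. The dual basis consists of the $\pm\iota^*$. Moreover $\sum_\iota\iota^*\iota\le\dim M_v^+$.

The diagram has no maxima or minima, so $\langle\Gamma,\iota\rangle$ is the composite of the vertex maps, tensored with identities. Applying the last inequality at each vertex in turn gives
$$|R|\le\sum_\iota|\langle\Gamma,\iota\rangle|^2\le\prod_v\dim M^+_v=\prod_e(n_e+1).\qedhere$$
\end{proof}

\begin{lem}\label{lem:nonplanar}
Let $\Gamma$ be any embedding of a non-planar graph. There are no constants $C,\varepsilon>0$ such that $|R(n;q)|\le(2+|n|)^C$ for all $n$ and all $q\in(1-\varepsilon,1)$.
\end{lem}

\begin{proof}
Suppose that the bound holds. By symmetry it holds for all small real $\hbar$. Put $\nu=2+|n|$ and work in the disc $|\hbar|\le\delta/\nu$, with $\delta$ small and fixed. Below, $C$ denotes various constants independent of $n$ and of the order $k$.

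By Kuratowski's theorem, $\Gamma$ contains a subdivision of $K_5$ or $K_{3,3}$. Put spin $0$ on the other edges. Erasing a bivalent vertex multiplies $R$ by $\Delta_{n_e}$, which is $O(\nu)$ in the disc. We may therefore assume that $\Gamma$ is an embedding of $K_5$ or $K_{3,3}$, and that $|\Rh|\le\nu^C$ on the real diameter.

\smallskip
\emph{Upper bound for the Taylor coefficients.} Compute \eqref{trace} in bases of trivalent trees, which have at most $\nu^C$ elements. The operator is a product of boundedly many diagonal projectors, diagonal half-twists with entries $\pm e^{O(\hbar\nu^2)}$, and matrices of $6j$-symbols. A $6j$-symbol is a sum of $O(\nu)$ ratios of boundedly many quantum factorials with arguments $O(\nu)$ \cite{KL}. For small $\delta$, every quantum integer which occurs satisfies $\frac12\le|[i]|\le2i$. Hence $\Rh$ is holomorphic in the disc, and is bounded there by $e^{C\nu\log\nu}$.

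On the imaginary diameter these quantum integers are positive. In normalised bases the $6j$-matrices are then real orthogonal and the half-twists are unitary. So $|\Rh|\le\nu^C$ on this diameter too.

In each quadrant of the disc, the harmonic measure of the circular arc at the point $\hbar$ is $O(\nu^2|\hbar|^2)$. The two-constants theorem gives
$$\log|\Rh|\le C\log\nu+C\nu^3|\hbar|^2\log\nu .$$
Cauchy's estimate on the circle $|\hbar|=\delta\nu^{-3/2}$ now shows that $\Rh_k(n)=O(\nu^{3k/2+C})$.

By Proposition \ref{prop:taylor}, the $\Rh_k(n)$ are the values on characters of the distribution $f\mapsto\int D_kf$. Here a class function $f$ is evaluated at the elements $g_eg_e'^{-1}$. This distribution therefore has order at most $3k/2+C$. Write $x_e=\cos\phi_e=g_e\cdot g_e'$. For a smooth function $\psi(x)$ and a real polynomial $\Lambda(x)$, we obtain
\begin{equation}\label{upper}
\int D_k\bigl(\psi e^{i\lambda\Lambda}\bigr)=O(\lambda^{3k/2+C})\qquad(\lambda\to\infty).
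\end{equation}

\emph{The leading term.} The derivatives $\mathsf L^a_ex_e$ and $\mathsf R^a_ex_e$ are the self-dual and anti-self-dual components of $g_e\wedge g_e'$. So the integrand in \eqref{upper} is $e^{i\lambda\Lambda}$ times a polynomial in $\lambda$ of degree at most $2k$. The coefficient of $\lambda^{2k}$ is a non-zero constant times $\psi\Sigma^k$, where
\begin{equation}\label{Sigma}
\Sigma=\sum_{\text{crossings}}\epsilon\,\omega_e\omega_f\det(h_{e(0)},h_{e(1)},h_{f(0)},h_{f(1)}),\qquad\omega_e=\frac{\partial\Lambda}{\partial x_e}.
\end{equation}
Only crossings of edges without a common vertex contribute. In any diagram of $K_5$ or $K_{3,3}$, the number of such crossings is odd \cite{vK}.

\smallskip
\emph{The graph $K_5$.} Take $\psi=1$, and let $\Lambda$ be the determinant of the symmetric $5\times5$ matrix with unit diagonal and entries $x_{ij}$. This is the Gram determinant of five vectors in $\R^4$, so it vanishes on the domain of integration. Let $\tau_i$ be $(-1)^i$ times the determinant of the four vectors other than $h_i$. Then $\omega_{ij}=2\tau_i\tau_j$, and each contributing term of \eqref{Sigma} is $\pm4\tau_1\cdots\tau_5$. So $\Sigma$ is an odd multiple of $4\tau_1\cdots\tau_5$. For even $k$, the integral in \eqref{upper} is therefore a polynomial of degree exactly $2k$. This is a contradiction for large $k$.

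\smallskip
\emph{The graph $K_{3,3}$.} Call the vertex variables $a_1,a_2,a_3,b_1,b_2,b_3$, and let $\Lambda$ be the determinant of the $3\times3$ matrix $x_{ij}=a_i\cdot b_j$. The $\omega_{ij}$ are its cofactors. Let $\mathcal Y$ be the set of configurations in which each triple spans a plane. On $\mathcal Y$, choose unit bivectors $\mathbf a,\mathbf b$ for the two planes, and write
$$a_{i+1}\wedge a_{i+2}=s_i\mathbf a,\qquad b_{j+1}\wedge b_{j+2}=t_j\mathbf b,$$
with indices modulo $3$. Then $\omega_{ij}=s_it_j\langle\mathbf a,\mathbf b\rangle$, and $\Sigma$ is an odd multiple of
$$s_1s_2s_3\,t_1t_2t_3\,\langle\mathbf a,\mathbf b\rangle^2\ \mathbf a\wedge\mathbf b .$$
Choose a point of $\mathcal Y$ at which this is not zero. Take $\psi\ge0$, positive at the corresponding matrix, with support so small that no cofactor vanishes on it. A real-analytic function on $(S^3)^6$ has finitely many critical values. We may thus also assume that $\Lambda=0$ at every critical point over the support of $\psi$.

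At such a critical point the matrix $x$ has rank $2$. So $\omega_{ij}=u_iv_j$, where $u$ and $v$ are left and right null vectors with no zero entries. The vector $b=\sum v_jb_j$ is orthogonal to each $a_i$, and moving $a_i$ in the direction $b$ changes $\Lambda$ at the rate $u_i|b|^2$. Hence $b=0$, and likewise $\sum u_ia_i=0$. The critical points therefore lie in $\mathcal Y$, which is a submanifold of codimension $4$.

Since $\langle\mathbf a,\mathbf b\rangle\ne0$, coordinates transverse to $\mathcal Y$ are obtained by adding $\xi\perp\mathbf b$ to $a_3$ and $\eta\perp\mathbf a$ to $b_3$, and normalising. To second order,
$$\Lambda=\langle a_1\wedge a_2\wedge\xi,\ b_1\wedge b_2\wedge\eta\rangle=\omega_{33}\ \xi\cdot\eta .$$
This form is non-degenerate, again because $\langle\mathbf a,\mathbf b\rangle\ne0$, and has signature zero. By stationary phase, the integral in \eqref{upper} is a non-zero constant times
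$$\lambda^{2k-2}\int_{\mathcal Y}\psi\,\Sigma^k\,dm+O(\lambda^{2k-3}),$$
where $dm$ is a positive smooth density. For even $k$ the leading coefficient is positive. This again contradicts \eqref{upper} for large $k$.
\end{proof}

\begin{thm}\label{thm:limit}
A graph is planar if and only if it has an embedding with integral formulae for all $q$ in some interval $(1-\varepsilon,1)$, whose measures converge as distributions to Barrett's measure as $q\to1$.
\end{thm}

\begin{proof}
A graph in a plane is a subgraph of an apex embedding, so its measures exist by Theorem \ref{thm:main}. They converge by Lemma \ref{lem:planar} and dominated convergence in the character series.

For any embedding of a non-planar graph, Lemma \ref{lem:nonplanar} provides $q_i\to1$ and spins $n^{(i)}$ with $|R(n^{(i)};q_i)|>(2+|n^{(i)}|)^i$. If the $\mu_{q_i}$ existed and converged as distributions, they would be equicontinuous by the Banach--Steinhaus theorem. That would give a polynomial bound independent of $i$, a contradiction.
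\end{proof}

\section{Geometrical Interpretation}

The graph of a 4-simplex is $K_5$, embedded as the cone over a plane $K_4$. Theorem \ref{thm:main} therefore writes the $q$-deformed Barrett--Crane amplitude as an integral of the classical weights over ten dihedral angles. All the dependence on $q$ lies in the density.

At $q=1$ the ten angles are those between five hyperplanes in $\R^4$, so the measure is carried by the hypersurface on which their Gram determinant vanishes \cite{Barr,FL}. For $|q|\ne1$ the density is analytic and has total mass $1$, so its support is the whole cube of angles. In particular, no change of the measure on $\SU(2)^5$ can produce the deformed amplitude from Barrett's weights. The flatness constraint returns as $q\to1$ on polynomial test functions, but by Theorem \ref{thm:limit} the convergence fails for some smooth ones. The obstruction \eqref{Sigma} is a sum of wedge products of bivectors at the crossings. Expressions of this kind give the four-volume in the cosmological term of \cite{HHKR}.

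These results stop short of a full description of the graphs which have an integral formula at a fixed $q$. Apex graphs have one, as do the graphs built from them by Proposition \ref{prop:glue}. Intrinsically linked graphs have none, except possibly at a set of parameters of capacity zero. We conjecture that every linklessly embeddable graph has an embedding with an integral formula for all $|q|\neq0,1$, but have not proved this. A first test case is $K_{5,5}$ with a perfect matching removed.

\end{document}
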